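\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\numberwithin{equation}{section}
\newtheoremstyle{break}{8pt}{8pt}{\itshape}{}{\bfseries}{}{\newline}{}
\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathbf m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Convergent Wick star products]{Convergent Wick star products on Riemann surfaces and locally symmetric spaces -- existence, rigidity and poles}
\author{Claude}
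\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a convergent Wick star product on every hyperbolic Riemann surface and, more generally, on every quotient of the complex unit ball. It lives on a Fr\'echet algebra of real--analytic functions which is independent of $\hbar$, is dense in the smooth functions and contains all bounded eigenfunctions of the Laplacian. We show that this is the largest algebra on which the Wick series converges boundedly. For finite volume quotients of irreducible bounded symmetric domains, it contains a nonconstant function if and only if the rank is one. Finally, on a compact surface the products of eigenfunctions continue meromorphically in $1/\hbar$, and their non--real poles on the line $\Re(1/\hbar)=1/2$ are exactly the non--real zeros of the Selberg zeta function.
\end{abstract}

\maketitle

\section{Introduction}

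Let $\D$ be the open unit disk and $\Delta_\D=4(1-|z|^2)^2\partial_z\partial_{\bar z}$ its hyperbolic Laplacian. This paper is concerned with the convergence of the \emph{Wick star product}
\begin{equation}\label{eq:disk}
f\star_\nu g=\sum_{m=0}^\infty\frac{\overline{D^m\bar f}\cdot D^mg}{m!\,(\nu)_m},\qquad
D^mg(z):=\partial_u^m\, g\Big(\frac{u+z}{1+\bar zu}\Big)\Big|_{u=0}.
\end{equation}
Here $\nu=1/\hbar$, $(\nu)_m=\nu(\nu+1)\cdots(\nu+m-1)$, and the $D^m$ are the Peschl--Minda operators. Each term is M\"obius invariant, so \eqref{eq:disk} makes sense on every hyperbolic Riemann surface. As a formal series in $\hbar$ it is an associative deformation of the pointwise product. The basic problem is to find an algebra of functions on which it converges for actual values of $\hbar$, see \cite{Waldmann}.

\medskip

This problem motivated the spectral theory of Heins, Moucha and Roth \cite{HMR}. They proved that every eigenfunction of $\Delta_\D$ extends holomorphically to the bidisk, while an extension to the larger manifold
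\[
\Omega=\{(z,w)\in\widehat\C^2: zw\neq1\}
\]
is possible only for the eigenvalues $4m(m+1)$, $m\in\N_0$. The known convergent star product lives on the holomorphic functions on $\Omega$. It therefore misses all nonconstant eigenfunctions of a compact surface. In fact, it leaves only the constants on such a surface \cite{KRSchlW}.

\medskip

We show that the obstruction disappears if $\Omega$ is replaced by the bidisk and the right growth condition is imposed. As a first consequence, every hyperbolic Riemann surface carries a dense Fr\'echet algebra on which \eqref{eq:disk} converges for all $\hbar$ in the disk $|\hbar-\frac12|<\frac12$. The growth condition is not a matter of choice: we prove that convergence at a single value of $\hbar$ forces it.

\medskip

As a second consequence, we can decide the convergence problem for the finite volume quotients of all irreducible bounded symmetric domains. The answer is positive for ball quotients and negative in every other case, for instance for Siegel modular varieties of degree at least two. Finally, we return to spectral theory. On a compact surface the star product has poles, and they are determined by the eigenvalues of the Laplacian.

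\section{Overview and main results}

Our point of departure is the following pair of results. Let $\mathcal A(\D)$ be the space of functions $z\mapsto F(z,\bar z)$ with $F$ holomorphic on $\Omega$. For a hyperbolic Riemann surface $X$, let $\mathcal A(X)$ consist of the functions whose lift to $\D$ lies in $\mathcal A(\D)$.

\begin{theorem}[Kraus, Roth, Sch\"otz, Waldmann \cite{KRSchW}; Kraus, Roth, Schlei{\ss}inger, Waldmann \cite{KRSchlW}]\label{thm:old}
\begin{itemize}
\item[(a)] $(\mathcal A(\D),\star_\nu)$ is a Fr\'echet algebra for every $\nu\in\C\setminus(-\N_0)$.
\item[(b)] $(\mathcal A(X),\star_\nu)$ is commutative if $X$ is doubly connected. If $X$ is neither simply nor doubly connected, then $\mathcal A(X)=\C$.
\end{itemize}
\end{theorem}

The form \eqref{eq:disk} of this product is taken from \cite{HMRS}.

\medskip

We work in the following setting. Let $D\subseteq\C^n$ be an irreducible bounded symmetric domain in its circular realization. Let $r$ be its rank, $a$ its characteristic multiplicity and $h(z,w)$ its Jordan triple determinant. The case $r=1$ is the unit ball $\B^n$, where $h(z,w)=1-\langle z,w\rangle$. If $r\ge2$, then $a\geq1$. Let $\cM$ be the identity component of the automorphism group of $D$, let $\Gamma\subseteq\cM$ be discrete, and put $X=\Gamma\backslash D$. Functions on $X$ are identified with $\Gamma$--invariant functions on $D$.

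The polynomials on $\C^n$ split into irreducible pieces $\cP_\m$, indexed by partitions $\m=(m_1,\dots,m_r)$, see Section \ref{sec:prelim}. For $f\in C^\infty(X)$ and $\psi\in\cM$, let $f_{\psi,\m}$ be the $\cP_\m$--component of the formal series $\sum_\alpha\partial^\alpha(f\circ\psi)(0)\,u^\alpha/\alpha!$. With the Fischer inner product $\langle\cdot,\cdot\rangle_{\rm F}$, the Wick star product of $X$ is the series
\begin{equation}\label{eq:wick}
f\star_\nu g=\sum_\m\frac{C_\m(f,g)}{(\nu)_\m},\qquad
C_\m(f,g)(\psi(0)):=\big\langle g_{\psi,\m},(\bar f)_{\psi,\m}\big\rangle_{\rm F},
\end{equation}
where $(\nu)_\m=\prod_{j=1}^r(\nu-(j-1)a/2)_{m_j}$, cf.\ \cite{Berezin,CGR,AO}. We only consider $\nu$ for which no $(\nu)_\m$ vanishes. For $D=\D$, \eqref{eq:wick} is \eqref{eq:disk}.

We call $F:D\times D\to\C$ an \emph{extension} of $f$ if $F(z,w)$ is holomorphic in $(z,\bar w)$ and $F(z,z)=f(z)$. An extension is unique, hence $\Gamma$--invariant, and is denoted by the corresponding capital letter. We measure its growth by the $\cM$--invariant function
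\[
\delta(z,w):=\frac{h(z,z)\,h(w,w)}{|h(z,w)|^2}\in(0,1].
\]

\begin{definition}
If $f\in C^\infty(X)$ has an extension $F$, put $\|f\|_t:=\sup_{D\times D}\delta^t|F|$. For $s\geq0$ let $\cB_s(X)$ be the Fr\'echet space of all such $f$ with $\|f\|_t<\infty$ for every $t>s$. We write
\[
\cB(X):=\cB_0(X),\qquad \cB_\infty(X):=\bigcup_{s\ge0}\cB_s(X).
\]
\end{definition}

These spaces do not depend on $\nu$ and are closed under conjugation. Moreover $\cB_s\cdot\cB_t\subseteq\cB_{s+t}$, so $\cB(X)$ is a commutative Fr\'echet algebra under the pointwise product. Our first main result deforms it.

\begin{theorem}[Convergent Wick star products on ball quotients]\label{thm:exist}
Let $X=\Gamma\backslash\B^n$ with $\Gamma$ any discrete group, let $s\geq0$, and let $f,g\in\cB_s(X)$.
\begin{itemize}
\item[(a)] For $\Re\nu>n+2s$ the series \eqref{eq:wick} converges absolutely and uniformly on $X$, and its sum lies in $\cB_s(X)$. The product $\star_\nu$ on $\cB_s(X)$ is associative, unital and jointly continuous, and $\overline{f\star_\nu g}=\bar g\star_{\bar\nu}\bar f$. The map $\nu\mapsto f\star_\nu g$ is holomorphic with values in $\cB_s(X)$.
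\item[(b)] $C_m(f,g)\in\cB_{2s+m}(X)$ for all $m$. For every $N\in\N_0$,
\[
f\star_\nu g-\sum_{m<N}\frac{C_m(f,g)}{(\nu)_m}=O(\nu^{-N})\quad\text{in }\cB_{2s+N}(X)\text{ as }\nu\to+\infty.
\]
Moreover, $f\star_\nu g\to fg$ in $\cB_{2s}(X)$, and
\[
\nu\,(f\star_\nu g-g\star_\nu f)\to C_1(f,g)-C_1(g,f)\quad\text{in }\cB_{2s+1}(X).
\]
\item[(c)] $\cB(X)$ contains every bounded eigenfunction of the invariant Laplacian and is dense in $C^\infty(X)$.
\end{itemize}
\end{theorem}

For $n=1$ and $s=0$ this gives the result announced in the introduction. The expression $C_1(f,g)-C_1(g,f)$ is a nonzero constant multiple of the Poisson bracket. By (b) and (c), the deformation is therefore noncommutative on every $X$.

\begin{remark}
In two respects we claim less than is known for $\mathcal A(\D)$. First, the series converges uniformly on $X$, but we do not assert convergence in the topology of $\cB_s(X)$. Second, we only show that the Poisson bracket maps $\cB(X)\times\cB(X)$ into $\cB_1(X)$. The union $\cB_\infty(X)$ is a Poisson algebra, and finitely many of its elements always lie in one of the algebras $(\cB_s(X),\star_\nu)$ for all large $\Re\nu$. We leave open whether $\cB(X)$ contains a Poisson subalgebra which is dense in $C^\infty(X)$.
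\end{remark}

In order to show that $\cB(X)$ is the correct algebra, we use a very weak notion of convergence.

\begin{definition}
Let $\mathcal A\subseteq C^\infty(X)$ be a subalgebra for the pointwise product which is closed under conjugation. We call $\mathcal A$ a \textbf{convergence algebra at $\nu$} if
\[
\sup_\m\ \sup_X\ \big|C_\m(f,g)/(\nu)_\m\big|<\infty\qquad\text{for all }f,g\in\mathcal A.
\]
\end{definition}

If $X$ is compact, this holds whenever all the series \eqref{eq:wick} converge uniformly. No topology, no analyticity and no closedness under $\star_\nu$ is required.

\begin{theorem}[Maximality]\label{thm:max}
Let $X=\Gamma\backslash D$ be arbitrary. Every convergence algebra, at any $\nu$, is contained in $\cB(X)$.
\end{theorem}

Thus $\cB(X)$ is the largest convergence algebra of a ball quotient. In higher rank, the same theorem becomes an obstruction.

\begin{theorem}[Rank one vs.\ higher rank]\label{thm:rank}
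Suppose that $X=\Gamma\backslash D$ has finite volume. Then the following are equivalent:
\begin{itemize}
\item[(i)] For some $\nu$ there is a convergence algebra containing a nonconstant function.
\item[(ii)] $\cB(X)\neq\C$.
\item[(iii)] $\cB(X)$ is dense in $C^\infty(X)$.
\item[(iv)] $D$ is a ball.
\end{itemize}
In addition:
\begin{itemize}
\item[(a)] If $r\geq2$, then $\cB_s(X)=\C$ for all $s<(r-1)a/(4r)$.
\item[(b)] If $r=1$, $\Re\nu\le n$ and $f\in\cB_\infty(X)$ is nonconstant, then the series $\bar f\star_\nu f$ does not converge absolutely in $L^1(X)$.
\end{itemize}
\end{theorem}

By (b), the half--plane $\Re\nu>n$ in Theorem \ref{thm:exist} is best possible. Our last result describes what lies beyond it. For a compact hyperbolic Riemann surface $X$ put
\[
Z(X):=\{\mu\in\C:\ 4\mu(\mu-1)\text{ is an eigenvalue of }\Delta_\D\text{ on }X\}.
\]
The non--real points of $Z(X)$ lie on the line $\Re\mu=1/2$. They are exactly the non--real zeros of the Selberg zeta function of $X$, see \cite[Chapter 2]{Hejhal}.

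\begin{theorem}[Poles of the star product vs.\ eigenvalues of the Laplacian]\label{thm:poles}
Let $X$ be a compact Riemann surface of genus at least two.
\begin{itemize}
\item[(a)] If $f,g$ are eigenfunctions on $X$, then $\nu\mapsto f\star_\nu g$ extends to a meromorphic function $\C\to L^2(X)$. Its poles lie in $Z(X)-\N_0$.
\item[(b)] Every non--real $\mu\in Z(X)$ is a pole of $f\star_\nu g$ for suitable eigenfunctions $f,g$.
\end{itemize}
\end{theorem}

So the pole set $-\N_0$ of Theorem \ref{thm:old}\,(a) has to be enlarged by the spectrum of the surface.

\medskip

The paper is arranged as follows. Section \ref{sec:prelim} collects the tools. Theorem \ref{thm:exist} is proved in Sections \ref{sec:integral} and \ref{sec:limit}. Section \ref{sec:rigid} contains the proofs of Theorems \ref{thm:max} and \ref{thm:rank}, and Section \ref{sec:poles} that of Theorem \ref{thm:poles}.

\medskip

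We add three remarks on earlier work. First, the integral formula of Section \ref{sec:integral} is Berezin's \cite{Berezin}. R\u adulescu \cite{Radulescu} studied its $\Gamma$--invariant version, including Schur--type norms on the symbols. Toeplitz quantizations of compact surfaces are due to Klimek and Lesniewski \cite{KL} and to Natsume and Nest \cite{NN}. These constructions yield operator algebras which vary with $\hbar$. The preprint \cite{Bieliavsky} treats a different invariant product on compact surfaces, given by an integral formula. To our knowledge, the convergence of \eqref{eq:wick} on a fixed algebra has not been obtained before on any compact quotient.

Second, logarithmic growth of extended eigenfunctions was discovered by Bernstein and Reznikov \cite{BR}. The growth for general symmetric spaces, including its power rates, was studied in \cite{KS,KO}. Adachi \cite{Adachi} proved that on a compact surface only the constants have a bounded extension. Proposition \ref{prop:growth} is an elementary lower bound of this kind, valid in every rank and not restricted to eigenfunctions.

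Third, recurrences like the one in Section \ref{sec:poles} are familiar from the theory of triple products, see e.g.\ \cite{KMP}. Theorem \ref{thm:poles} is close in spirit to the Rankin--Selberg theory for Taylor coefficients of Maa{\ss} forms in \cite{Reznikov}.

\section{Notation and Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants which may change from line to line. Let $\cK\subseteq\cM$ be the stabilizer of $0$. It acts by unitary maps of $\C^n$, and the Fischer product is given by $\langle u^\alpha,u^\beta\rangle_{\rm F}=\alpha!\,\delta_{\alpha\beta}$. We use the following standard facts \cite{FK,Loos}.

The polynomials are the orthogonal sum of irreducible, pairwise inequivalent $\cK$--modules $\cP_\m$, where $m_1\geq\dots\geq m_r\geq0$. The elements of $\cP_\m$ are homogeneous of degree $m_1+\dots+m_r$. If $K_\m$ is the reproducing kernel of $\cP_\m$, then
\begin{equation}\label{eq:FK}
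h(z,w)^{-\nu}=\sum_\m(\nu)_\m K_\m(z,w),\qquad z,w\in D,\ \nu\in\C.
\end{equation}
We abbreviate $(m,0,\dots,0)$ by $m$. There are vectors $e_1,\dots,e_r$ such that $z=\sum t_je_j$ lies in $D$ whenever all $|t_j|<1$, and then $h(z,z)=\prod(1-|t_j|^2)$. There is also a homomorphism $\iota:\operatorname{SU}(1,1)\to\cM$ with $\iota(\chi)(ue_1)=\chi(u)e_1$ for $u\in\D$.

If $f$ has the extension $F$, then $\bar f$ has the extension $\overline{F(w,z)}$, and
\begin{equation}\label{eq:taylor}
F(\psi(z),\psi(0))=\sum_\m f_{\psi,\m}(z).
\end{equation}

On the ball, let $v$ be normalized Lebesgue measure and $d\lambda=h(\zeta,\zeta)^{-n-1}dv$ the invariant measure. For $\Re\nu>n$ put
\[
d\mu_\nu:=c_\nu\,h(\zeta,\zeta)^{\nu}\,d\lambda,\qquad c_\nu:=\frac{(\nu-1)\cdots(\nu-n)}{n!}.
\]
Homogeneous polynomials of different degrees are orthogonal for $\mu_\nu$, and polar coordinates give
\begin{equation}\label{eq:fischer}
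\int p\,\bar q\,d\mu_\nu=\frac{\langle p,q\rangle_{\rm F}}{(\nu)_m},\qquad p,q\in\cP_m.
\end{equation}
For real $\nu$, the kernel $h^{-\nu}$ reproduces holomorphic functions in $L^1(\mu_\nu)$ \cite[Section 7.1]{Rudin}. Put
\[
\kappa(z,\zeta,w):=\frac{h(z,w)\,h(\zeta,\zeta)}{h(z,\zeta)\,h(\zeta,w)},
\]
and define $\kappa^\nu$ by the principal powers of the four factors. Since $h(\psi z,\psi w)=j(z)\overline{j(w)}h(z,w)$ with a zero--free holomorphic function $j$, the function $\kappa^\nu$ is $\cM$--invariant. Setting $w=0$ shows that $|\kappa|\le2$. Moreover,
\[
|\kappa^\nu|\le e^{3\pi|\Im\nu|/2}\,|\kappa|^{\Re\nu}.
\]

\begin{lemma}[Forelli--Rudin estimate in invariant form]\label{lem:FR}
Let $s,t\geq0$, $s\neq t$ and $\sigma>n+s+t$. Then for all $z,w\in\B^n$,
\[
\int\delta(z,\zeta)^{-s}\,\delta(\zeta,w)^{-t}\,|\kappa(z,\zeta,w)|^\sigma\,d\lambda(\zeta)\le C\,\delta(z,w)^{-\max\{s,t\}}.
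\]
\end{lemma}

\begin{proof}
By invariance we may take $w=0$. The integral is then
\[
(1-|z|^2)^{-s}\int\frac{(1-|\zeta|^2)^{b}}{|1-\langle z,\zeta\rangle|^{n+1+b+c}}\,dv(\zeta)
\]
with $b=\sigma-n-1-s-t>-1$ and $c=t-s$. By \cite[Proposition 1.4.10]{Rudin}, the last integral is bounded if $c<0$ and is $O((1-|z|^2)^{-c})$ if $c>0$.
\end{proof}

For general $D$, the group $\operatorname{SU}(1,1)$ acts from the right on $Y:=\Gamma\backslash\cM$ through $\iota$. On $\D$ it acts with the ladder operators of \cite{HMR},
\[
D^+=\partial_u-\bar u^2\partial_{\bar u},\qquad D^-=\partial_{\bar u}-u^2\partial_u.
\]
The one--parameter group generated by $\alpha D^++\bar\alpha D^-$, $\alpha\in\C$, induces a real vector field $\alpha E+\bar\alpha\bar E$ on $Y$. A function on $Y$ has \emph{weight zero} if it is invariant under the rotations in $\operatorname{SU}(1,1)$. We regard each $f\in C^\infty(X)$ as the weight zero function $\psi\mapsto f(\psi(0))$.

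\begin{lemma}\label{lem:ladder}
If $\phi\in C^\infty(Y)$ has weight zero, then so does $L\phi:=\bar EE\phi=E\bar E\phi$, and
\begin{equation}\label{eq:ladder}
\bar EE^{m+1}\phi=E^m\big(L-m(m+1)\big)\phi,\qquad m\in\N_0.
\end{equation}
For $f\in C^\infty(X)$ we have $E^mf(\psi)=\partial_u^mf(\psi(ue_1))|_{u=0}$. If $D=\D$, then $L=\frac14\Delta_\D$.
\end{lemma}

\begin{proof}
Define $\phi_\psi$ on $\D$ by $\phi_\psi(\chi(0))=\phi(\psi\,\iota(\chi))$. A word in $E,\bar E$ applied to $\phi$ at $\psi$ equals the reversed word in $D^+,D^-$ applied to $\phi_\psi$ at $0$. The operator $D^+$ preserves the multiples of $\bar u$ and agrees with $\partial_u$ modulo these. Hence $(D^+)^m=\partial_u^m$ at $0$, which gives the formula for $E^mf$.

Both $D^+D^-$ and $D^-D^+$ equal $\partial_u\partial_{\bar u}$ at $0$. By invariance, $(L\phi)_\psi=(1-|u|^2)^2\partial_u\partial_{\bar u}\phi_\psi$. Finally, at $u=0$,
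\[
\partial_u^{m+1}D^-\phi_\psi=\partial_u^{m+1}\partial_{\bar u}\phi_\psi-m(m+1)\partial_u^m\phi_\psi
=\partial_u^m\big((L\phi)_\psi-m(m+1)\phi_\psi\big).\qedhere
\]
\end{proof}

\section{Berezin's integral and the algebras $\cB_s(X)$}\label{sec:integral}

In this section and the next, $D=\B^n$.

\begin{proof}[Proof of Theorem \ref{thm:exist}\,(a)]
Let $\sigma=\Re\nu>n+2s$ and choose $s<s'<t$ with $\sigma>n+2t$. Define
\begin{equation}\label{eq:berezin}
(F\circ_\nu G)(z,w):=c_\nu\int F(z,\zeta)\,G(\zeta,w)\,\kappa(z,\zeta,w)^\nu\,d\lambda(\zeta).
\end{equation}
For $(z,w)$ in a compact set the integrand is $O((1-|\zeta|^2)^{\sigma-2t})$. Hence $F\circ_\nu G$ is holomorphic in $(z,\bar w,\nu)$, and it is $\Gamma$--invariant. Lemma \ref{lem:FR} gives
\begin{equation}\label{eq:cont}
\delta^t\,|F\circ_\nu G|\le C\,\|f\|_{s'}\|g\|_t.
\end{equation}
Since $|\kappa|\le2$, the constant is locally bounded in $\nu$. As $t$ may be taken arbitrarily close to $s$, \eqref{eq:berezin} defines a jointly continuous product on $\cB_s(X)$. Cauchy's estimates in $\nu$, applied to \eqref{eq:cont}, show that it is holomorphic with values in $\cB_s(X)$.

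Associativity follows from the identity
\[
\kappa(z,\zeta,\eta)^\nu\,\kappa(z,\eta,w)^\nu=\kappa(z,\zeta,w)^\nu\,\kappa(\zeta,\eta,w)^\nu
\]
and Fubini's theorem. The double integral converges absolutely by two applications of Lemma \ref{lem:FR}.

It remains to identify \eqref{eq:berezin} with the series. Choose $\tau$ with $n+2t<\tau<\sigma$. By \eqref{eq:taylor} and \eqref{eq:fischer},
\[
\sum_m\frac{\|g_{\psi,m}\|_{\rm F}^2}{(\tau)_m}=\int|G(\psi(\zeta),\psi(0))|^2\,d\mu_\tau(\zeta)\le C\|g\|_t^2
\]
for all $\psi\in\cM$. The same holds for $\bar f$. Since $|(\nu)_m|\geq(\sigma)_m$, the Cauchy--Schwarz inequality yields
\[
\sum_{m\geq N}\Big|\frac{C_m(f,g)}{(\nu)_m}\Big|\le C\,\frac{(\tau)_N}{(\sigma)_N}\,\|f\|_t\|g\|_t .
\]
The right--hand side tends to $0$ as $N\to\infty$, so the series converges absolutely and uniformly. By invariance,
\[
(F\circ_\nu G)(\psi(0),\psi(0))=\int F(\psi(0),\psi(\zeta))\,G(\psi(\zeta),\psi(0))\,d\mu_\nu(\zeta).
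\]
The homogeneous expansions of both factors converge in $L^2(|\mu_\nu|)$. By \eqref{eq:fischer}, the integral therefore equals $(f\star_\nu g)(\psi(0))$. The statements on the unit and on conjugation can be read off from the series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}\,(c)]
Let $\phi$ be a bounded continuous function on $X$, and let $k>n$ be an integer. Lemma \ref{lem:FR}, with the exponents $0$ and any small $t>0$, shows that
\[
(z,w)\mapsto c_k\int\phi(\zeta)\,\kappa(z,\zeta,w)^k\,d\lambda(\zeta)
\]
is the extension of a function $B_k\phi\in\cB(X)$. We have $B_k\phi(\psi(0))=\int\phi\circ\psi\,d\mu_k$. The probability measures $\mu_k$ concentrate at $0$, so $B_k\phi\to\phi$ locally uniformly.

The operator $B_k$ is an average of invariant spherical means. If $\phi\neq0$ is a bounded eigenfunction, then $B_k\phi=b_k\phi$ by the mean value property \cite[Theorem 4.2.4]{Rudin}. Since $b_k\to1$, it follows that $\phi\in\cB(X)$.

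Spherical means commute with the invariant Laplacian $\Delta$. For $\phi\in C_c^\infty(X)$ we thus have $\Delta^jB_k\phi=B_k\Delta^j\phi\to\Delta^j\phi$ locally uniformly, for every $j$. By elliptic regularity, $B_k\phi\to\phi$ in $C^\infty(X)$. This proves density.
\end{proof}

\section{The classical limit}\label{sec:limit}

The constant in \eqref{eq:cont} is not controlled as $\nu\to\infty$. We therefore express $\star_\nu$ as an average of integrals with one fixed parameter $\sigma$. For real $\nu>\sigma>0$, let $\beta$ be the probability measure on $[0,1]$ proportional to $y^{\sigma-1}(1-y)^{\nu-\sigma-1}dy$. It satisfies
\begin{equation}\label{eq:beta}
\int y^m\,d\beta=\frac{(\sigma)_m}{(\nu)_m},\qquad
\int\frac{d\beta(y)}{(yP+(1-y)Q)^{\nu}}=\frac1{P^{\sigma}Q^{\nu-\sigma}}
\end{equation}
for $\Re P,\Re Q>0$. The second identity is Feynman's parameter formula. It follows from the first by expanding in powers of $1-P/Q$.

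\begin{lemma}\label{lem:feynman}
Let $s,t\ge0$ and $\nu>\sigma>n+s+t$. Let $\bar p$ and $q$ be holomorphic on $\B^n$ with $p=O((1-|\zeta|^2)^{-s})$ and $q=O((1-|\zeta|^2)^{-t})$. Then for $z\in\B^n$,
\[
\int\frac{p(\zeta)\,q(\zeta)}{h(z,\zeta)^{\nu}}\,d\mu_\nu(\zeta)
=\int_0^1\!\int\frac{p(\zeta)\,q(z+y(\zeta-z))}{h(z,\zeta)^{\sigma}}\,d\mu_\sigma(\zeta)\,d\beta(y).
\]
\end{lemma}

\begin{proof}
First let $q=h(\cdot,b)^{-\nu}$ with $b\in\B^n$. By the reproducing property, the left--hand side is $p(b)h(z,b)^{-\nu}$. On the right, the integral over $y$ turns $q(z+y(\zeta-z))$ into $h(\zeta,b)^{-\sigma}h(z,b)^{\sigma-\nu}$, by \eqref{eq:beta}. The reproducing property for $\mu_\sigma$ then gives the same value.

Differentiation in $\bar b$ at $b=0$ proves the identity for all polynomials $q$, and hence for all $q$ holomorphic near the closed ball. In general, apply this to $q(\rho\,\cdot)$ and let $\rho\uparrow1$. Dominated convergence applies because $|z+y(\zeta-z)|\le\max\{|z|,|\zeta|\}$.
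\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}\,(b)]
Fix $N$, put $\sigma=n+2s+N+1$, and let $s<s'<t<s+\frac12$. For $\psi\in\cM$ define
\[
H_\psi(z,y):=\int\frac{F(\psi(z),\psi(\zeta))\;G\big(\psi(z+y(\zeta-z)),\psi(0)\big)}{h(z,\zeta)^{\sigma}}\,d\mu_\sigma(\zeta).
\]
By invariance and Lemma \ref{lem:feynman},
\[
(F\circ_\nu G)(\psi(z),\psi(0))=\int_0^1H_\psi(z,y)\,d\beta(y),\qquad \nu>\sigma.
\]
For $m\le N$, Cauchy's estimates bound the $m$--th $y$--derivative of the factor involving $G$ by
\[
C\|g\|_t\big[(1-|z|^2)^{-t-m}+(1-|\zeta|^2)^{-t-m}\big].
\]
Apply Lemma \ref{lem:FR} at $w=0$ with the pairs of exponents $(s',0)$ and $(s',t+m)$. This gives
\begin{equation}\label{eq:H}
|\partial_y^mH_\psi(z,y)|\le C\,\|f\|_{s'}\|g\|_t\,(1-|z|^2)^{-s'-t-m},
\end{equation}
uniformly in $\psi$ and $y$. Put $A_m(\psi,z):=\frac{(\sigma)_m}{m!}\,\partial_y^mH_\psi(z,0)$. Taylor's formula and \eqref{eq:beta} yield
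\begin{equation}\label{eq:expansion}
\Big|(F\circ_\nu G)(\psi(z),\psi(0))-\sum_{m<N}\frac{A_m(\psi,z)}{(\nu)_m}\Big|
\le\frac{C\,\|f\|_{s'}\|g\|_t}{(\nu)_N\,(1-|z|^2)^{s'+t+N}}.
\end{equation}

By induction on $m<N$, \eqref{eq:expansion} shows that $A_m(\psi,z)$ depends only on the point $(\psi(z),\psi(0))$ of $D\times D$. It also exhibits this function as a locally uniform limit of extensions, so it is itself an extension. By \eqref{eq:fischer},
\[
H_\psi(0,y)=\sum_m\frac{C_m(f,g)(\psi(0))}{(\sigma)_m}\,y^m .
\]
Hence $A_m$ is the extension of $C_m(f,g)$. Since $1-|z|^2=\delta(\psi(z),\psi(0))$, the first two assertions of (b) follow from \eqref{eq:H} and \eqref{eq:expansion}. The two limits follow from the cases $N=0,1,2$ and the inequality
\[
\|\cdot\|_{t+\theta}\le\|\cdot\|_t^{1-\theta}\,\|\cdot\|_{t+1}^{\theta},\qquad 0<\theta<1.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:max} and \ref{thm:rank}: maximality and rigidity}\label{sec:rigid}

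From now on $D$ has arbitrary rank.

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $f$ belong to a convergence algebra at $\nu$. Put $\sigma=|\nu|+(r-1)a+1$, so that $|(\nu)_\m|\le(\sigma)_\m$ for all $\m$.

\medskip
(i) The terms of $\bar f\star_\nu f$ are bounded, so $\|f_{\psi,\m}\|_{\rm F}^2\le C(\sigma)_\m$ for all $\psi$ and $\m$. Moreover,
\[
|f_{\psi,\m}(z)|^2\le\|f_{\psi,\m}\|_{\rm F}^2\,K_\m(z,z),\qquad
\frac{(\sigma)_\m}{(\sigma+2)_\m}\le C\prod_{j=1}^r(1+m_j)^{-2}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:FK} give
\begin{equation}\label{eq:apriori}
\sum_\m|f_{\psi,\m}(z)|\le C\,h(z,z)^{-\sigma/2-1}.
\end{equation}
The convergence is locally uniform in $z$ and uniform in $\psi$. Since $f_{\psi k,\m}=f_{\psi,\m}\circ k$ for $k\in\cK$, we may use \eqref{eq:taylor} as the \emph{definition} of a continuous function $F$ on $D\times D$. It is holomorphic in the first variable, and the chain rule gives $\partial_z^\alpha F(z,w)|_{z=w}=\partial^\alpha f(w)$ for all $\alpha$.

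\medskip
(ii) We claim that $F$ is antiholomorphic in $w$. By Cauchy's estimates, $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!$ locally uniformly. The sums
\[
S_N(z,w)=\sum_{|\alpha|\le N}\partial^\alpha f(w)\frac{(z-w)^\alpha}{\alpha!}
\]
converge to $F$ near the diagonal. By telescoping,
\[
\partial_{w_j}S_N=\sum_{|\alpha|=N}\partial_j\partial^\alpha f(w)\frac{(z-w)^\alpha}{\alpha!},
\]
and this tends to $0$ locally uniformly near the diagonal. So $\partial_{w_j}F=0$ there in the sense of distributions.

If $\chi$ is a test function with sufficiently small support, the holomorphic function $z\mapsto\int F(z,w)\,\partial_{w_j}\chi(w)\,dv(w)$ thus vanishes on an open set, and hence on all of $D$. This proves the claim. So $F$ is the extension of $f$, and \eqref{eq:apriori} says that $\|f\|_{\sigma/2+1}<\infty$.

\medskip
(iii) Steps (i) and (ii) also apply to $f^k$, with the same $\sigma$. The extension of $f^k$ is $F^k$. Therefore $\|f\|_{(\sigma/2+1)/k}<\infty$ for every $k\in\N$, that is, $f\in\cB(X)$.
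\end{proof}

Now let $X$ have finite volume, and give $Y=\Gamma\backslash\cM$ its invariant probability measure. Let $f\in\cB_\infty(X)$. The sesquilinear form $\int_Y\langle p,f_{\psi,\m}\rangle_{\rm F}\langle f_{\psi,\m'},q\rangle_{\rm F}\,d\psi$ on $\cP_\m\times\cP_{\m'}$ is $\cK$--invariant. By Schur's lemma it vanishes if $\m\neq\m'$, and equals $\gamma_\m\langle p,q\rangle_{\rm F}$ with some $\gamma_\m\geq0$ if $\m=\m'$. Consequently,
\begin{align}
\int_Y|F(\psi(z),\psi(0))|^2\,d\psi&=\sum_\m\gamma_\m K_\m(z,z),\label{eq:mean}\\
\int_YC_\m(\bar f,f)\,d\psi&=\gamma_\m\dim\cP_\m.\label{eq:trace}
\end{align}

We need some values of the kernels $K_m$. For $r\geq2$, the symbol $(a/2)_\m$ vanishes whenever $m_2>0$. Evaluating \eqref{eq:FK} with $\nu=a/2$ at multiples of $e_1$ and of $e:=e_1+\dots+e_r$, we find
\begin{equation}\label{eq:kernels}
K_m(e_1,e_1)=\frac1{m!},\qquad K_m(e,e)=\frac{(ra/2)_m}{m!\,(a/2)_m}.
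\end{equation}
The first formula is also true for $r=1$. It shows that the partitions $(m,0,\dots,0)$ already account for the whole sum \eqref{eq:FK} at $z=w=te_1$. For large $\nu$ all terms of that sum are nonnegative. Hence $K_\m(e_1,e_1)=0$ if $m_2>0$.

\begin{proposition}\label{prop:growth}
If $X$ has finite volume and $f\in\cB_\infty(X)$ is nonconstant, then $\gamma_1>0$ and
\[
\gamma_m\geq(m-1)!\,\gamma_1\qquad\text{for all }m\geq1.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ladder}, $F(\psi(te_1),\psi(0))=\sum_m t^mE^mf(\psi)/m!$. Insert this into \eqref{eq:mean} and compare coefficients. With norms in $L^2(Y)$, we obtain $\gamma_m=\|E^mf\|^2/m!$.

By Cauchy's estimates, all words in $E,\bar E$ applied to $f$ are bounded on $Y$. Since the action preserves the measure, the adjoint of $E$ on these functions is $-\bar E$. Iterating \eqref{eq:ladder} gives
\[
\|E^mf\|^2=\langle p_m(-L)f,f\rangle,\qquad p_m(x):=\prod_{k=0}^{m-1}\big(x+k(k+1)\big).
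\]
Each moment $\langle(-L)^jf,f\rangle$ is nonnegative, being of the form $\|L^if\|^2$ or $\|EL^if\|^2$. The polynomial $p_m$ has nonnegative coefficients, and its linear coefficient is $(m-1)!\,m!$. Therefore $\|E^mf\|^2\geq(m-1)!\,m!\,\|Ef\|^2$, which is the stated inequality.

Suppose that $\gamma_1=0$. Then $\partial f=0$ by \eqref{eq:trace}. Since $\|E\bar f\|^2=-\langle Lf,f\rangle=\|Ef\|^2$, the same argument gives $\partial\bar f=0$. So $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $r\geq2$, and let $f$ be nonconstant with $\|f\|_s<\infty$. Evaluate \eqref{eq:mean} at $z=te$ and keep only the partitions $(m,0,\dots,0)$. By \eqref{eq:kernels} and Proposition \ref{prop:growth},
\[
\|f\|_s^2\,(1-t^2)^{-2rs}\geq\gamma_1\sum_{m\geq1}\frac{(ra/2)_m}{m\,(a/2)_m}\,t^{2m}.
\]
The coefficients on the right are comparable to $m^{(r-1)a/2-1}$. As $t\uparrow1$, the sum is thus comparable to $(1-t^2)^{-(r-1)a/2}$. Hence $s\geq(r-1)a/(4r)$. This proves (a) and the implication (ii) $\Rightarrow$ (iv).

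Theorem \ref{thm:exist} shows that (iv) implies (i) and (iii). Clearly (iii) implies (ii), and (i) implies (ii) by Theorem \ref{thm:max}.

Finally, let $r=1$. Then $\dim\cP_m=(n)_m/m!$. By \eqref{eq:trace} and Proposition \ref{prop:growth}, the $m$--th term of $\bar f\star_\nu f$ has $L^1$--norm at least
\[
\gamma_1\,\frac{(n)_m}{m\,|(\nu)_m|}\asymp m^{n-\Re\nu-1}.
\]
For $\Re\nu\le n$ this is not summable, which proves (b).
\end{proof}

\section{The star product and the spectrum of the invariant Laplacian}\label{sec:poles}

Let $X$ be a compact Riemann surface of genus at least two, so that $L=\frac14\Delta_\D$. Let $Lf=-Af$ and $Lg=-Bg$. Put
\[
u_m:=\bar E^mf\cdot E^mg=m!\,C_m(f,g),\qquad \tilde u:=Ef\cdot\bar Eg.
\]
These are functions on $X$. By Theorem \ref{thm:exist} with $\nu=2$, we have $|u_m|\le C\,m!\,(m+1)!$. The Leibniz rule, together with \eqref{eq:ladder} and its conjugate, gives $Lu_0=u_1-(A+B)u_0+\tilde u$ and, for $m\geq1$,
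\begin{equation}\label{eq:rec}
Lu_m=u_{m+1}-(A+B+2m^2)\,u_m+\big(A+m(m-1)\big)\big(B+m(m-1)\big)\,u_{m-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:poles}\,(a)]
In this section $\Gamma(\cdot)$ is the Gamma function. For $\Re\nu>5$ put
\[
S(\nu):=\sum_{m\ge0}\frac{u_m}{m!\,\Gamma(\nu+m)},\qquad
T(\nu):=\sum_{m\ge0}\frac{u_m}{(m+1)!\,\Gamma(\nu+m+1)}.
\]
Then $f\star_\nu g=\Gamma(\nu)S(\nu)$. The bound for $u_m$ allows us to apply $L$ term by term and to rearrange by \eqref{eq:rec}. In $LS(\nu)$, the function $u_m/(m!\,\Gamma(\nu+m))$ has the coefficient
\begin{align*}
&m(\nu+m-1)-(A+B+2m^2)+\frac{(A+m(m+1))(B+m(m+1))}{(m+1)(\nu+m)}\\
&\qquad=\nu(\nu-1)-\frac{\nu\,(\nu(\nu-1)+A+B)}{\nu+m}+\frac{AB}{(m+1)(\nu+m)}.
\end{align*}
Therefore
\begin{equation}\label{eq:S}
\big(L-\nu(\nu-1)\big)S(\nu)=-\nu\big(\nu(\nu-1)+A+B\big)S(\nu+1)+AB\,T(\nu)+\frac{\tilde u}{\Gamma(\nu)}.
\end{equation}
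Writing $\nu+m+1=(m+1)+\nu$, we also get
\begin{equation}\label{eq:T}
T(\nu)=S(\nu+2)+\nu\,T(\nu+1).
\end{equation}

The resolvent $(L-\nu(\nu-1))^{-1}$ on $L^2(X)$ is meromorphic in $\nu$, with poles in $Z(X)$. Suppose that $S$ and $T$ are meromorphic for $\Re\nu>x$, with poles in $Z(X)-\N_0$. Then \eqref{eq:T} extends $T$, and after that \eqref{eq:S} extends $S$, to $\Re\nu>x-1$ with the same property. By induction, $S$ is meromorphic on $\C$. Since $0\in Z(X)$, the factor $\Gamma(\nu)$ contributes no poles outside $Z(X)-\N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}\,(b)]
Let $\mu\in Z(X)$ be non--real, so $\bar\mu=1-\mu$. Put $\Lambda=\mu(1-\mu)$, and let $\phi\ne0$ be real with $L\phi=-\Lambda\phi$. The function $\phi^2$ is not constant. Hence there is a nonconstant real eigenfunction $g$ with $\langle\phi^2,g\rangle\neq0$. Take $f=\phi$. Then $AB>0$ and $\langle u_0,\phi\rangle\neq0$. Running \eqref{eq:rec} backwards shows that no two consecutive numbers $\langle u_m,\phi\rangle$ vanish.

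Put $w_m:=\langle u_m,\phi\rangle/(m!\,(m-1)!)$ and $d_m:=m(w_m-w_{m-1})$. For $m\geq2$, the recurrence \eqref{eq:rec} becomes
\[
m\,d_{m+1}-(m-1)\,d_m+\Lambda w_m=\frac{A+B}{m}\,d_m-\frac{AB}{m(m-1)}\,w_{m-1}.
\]
So the nonzero vectors $V_m=(w_m,d_m)^{\rm T}$ satisfy
\[
V_{m+1}=\Big(I+\frac Mm+O(m^{-2})\Big)V_m,\qquad M=\begin{pmatrix}0&1\\-\Lambda&-1\end{pmatrix}.
\]
The matrix $M$ has the distinct eigenvalues $\mu-1$ and $-\mu$, both with real part $-1/2$. Hence $\|m^M\|\,\|m^{-M}\|$ is bounded, and $W_m:=m^{-M}V_m$ satisfies $W_{m+1}=(I+O(m^{-2}))W_m$. It follows that $W_m=W+O(1/m)$ with $W\neq0$. The eigenvectors of $M$ have nonzero first coordinate, so
\[
w_m=c_+m^{\mu-1}+c_-m^{-\mu}+O(m^{-3/2}),\qquad(c_+,c_-)\neq(0,0).
\]

Now
\[
\langle S(\nu),\phi\rangle=\frac{\langle u_0,\phi\rangle}{\Gamma(\nu)}+\sum_{m\geq1}w_m\,\frac{\Gamma(m)}{\Gamma(m+\nu)},
\]
and $\Gamma(m)/\Gamma(m+\nu)=m^{-\nu}(1+O(1/m))$ locally uniformly in $\nu$. With Riemann's zeta function, the difference
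\[
\langle S(\nu),\phi\rangle-c_+\,\zeta(\nu+1-\mu)-c_-\,\zeta(\nu+\mu)
\]
is therefore holomorphic for $\Re\nu>-1/2$. Thus $f\star_\nu g$ has a pole at $\mu$ or at $\bar\mu$. Since $g\star_\nu f=\overline{f\star_{\bar\nu}g}$, at least one of $f\star_\nu g$ and $g\star_\nu f$ has a pole at $\mu$.
\end{proof}

\end{document}
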